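# Spinor bosons in optical superlattices: vanishing superfluid fraction at integer density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiferromagnetic spin-1 bosons on a chain with an energy shift between alternate sites pass from a Mott insulator to a charge density wave (CDW) as the shift grows. Numerical work has placed a superfluid between the two insulators, as for spinless bosons. We prove that at every integer density the superfluid fraction tends to zero with the hopping, uniformly in the energy shift and in the size of a long chain, for all $0<U_2<U_0/2$. The result includes the resonances at which the two insulators are degenerate and the hopping is not a small perturbation. For spinless bosons at unit density, the resonant value is $\sqrt2/\pi$. The Mott–superfluid–CDW sequence therefore does not carry over to spin-1 bosons at leading order in the hopping.

## I. Introduction

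Optical traps leave the hyperfine spin of alkali atoms free, so that lattice bosons can have both magnetic and superfluid properties [1]. In the spin-1 Bose–Hubbard chain, an antiferromagnetic interaction favors singlet insulators at even density and dimerized insulators at odd density [2,3].

A superlattice adds an energy shift $\lambda$ between the two sites of the unit cell. For spinless bosons at integer density, quantum Monte Carlo and density matrix renormalization group (DMRG) studies find a Mott insulator and a CDW separated by a superfluid [4,5].

Wagner *et al.* treated spin-1 bosons in a superlattice in mean-field theory [6]. Cruz, Franco and Silva-Valencia studied the chain by DMRG at $U_0=10t$ [7]. From the charge gap they inferred Mott–superfluid–CDW transitions at densities $\rho=1$ and $2$, displaced from the spinless ones by the spin interaction. The intermediate region was narrow, and its stiffness was not computed.

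For fermions, the ionic Hubbard chain is instead believed to have a dimerized insulator between its Mott and band insulators [8,9]. Rigorous proofs of insulating behavior by path expansions [10,11] need a local charge excitation energy that is large compared with the hopping. This energy vanishes at the Mott–CDW resonance.

Here we prove a bound for the full spin-1 Hamiltonian that holds through all the resonances. It needs no spectral gap and no truncation of the occupations. At resonance, charge moves only through the creation and annihilation of spin singlets. Because the spin has three components, the accumulated charge can be lifted to a height on a tree. A median of these heights gives a trial state that absorbs a flux at vanishing cost.

Section II defines the model and its atomic limit. Section III states and proves the result, and Sec. IV discusses its scope.

## II. Model

We consider $N=\rho L$ bosons on a ring of even length $L$, with $\rho$ a positive integer and a flux $\theta$:

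$$
H(\theta)=-t\sum_{j,\alpha}\big(e^{i\theta/L}a^\dagger_{j+1,\alpha}a_{j\alpha}+\text{h.c.}\big)
+\sum_j\Big[\frac{U_0}{2}n_j(n_j-1)+\frac{U_2}{2}(\mathbf F_j^2-2n_j)+\lambda_jn_j\Big].\tag{1}
$$

Here $t>0$, $\lambda_j=0$ on even sites (A), and $\lambda_j=\lambda\ge0$ on odd sites (B). We use Cartesian spin components $\alpha=1,2,3$, called *colors*. Then $\mathbf F^2=n(n+1)-S^\dagger S$, with $S=\sum_\alpha a_\alpha a_\alpha$.

For $U_2>0$ and even $N$, the ground state $\Omega$ of $H(0)$ is unique and is a spin singlet [12]. All off-diagonal elements of $H(0)$ in the color Fock basis are nonpositive, so we take $\Omega\ge0$.

With $E(\theta)$ the ground-state energy, define

$$
f_s=\sup_{\theta\ne0}\frac{L\,[E(\theta)-E(0)]}{t\rho\,\theta^2}.\tag{2}
$$

This is at least the usual superfluid fraction, which is the limit $\theta\to0$ of the same ratio [13,14].

At $t=0$, the lowest states with $n$ bosons on a site are a singlet $\propto(S^\dagger)^{n/2}|0\rangle$ for even $n$, and a triplet $\propto a^\dagger_\alpha(S^\dagger)^{(n-1)/2}|0\rangle$ for odd $n$. The other multiplets lie at least $3U_2$ higher. Adding a boson costs $\mu_n=U_0n$ for even $n$ and $\mu_n=U_0n-2U_2$ for odd $n$. These energies increase strictly when $0<U_2<U_0/2$.

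The cell occupations $\{p,q+1\}$ and $\{p+1,q\}$ are degenerate at the resonances

$$
\lambda_c=\mu_p-\mu_q,\qquad p+q=2\rho-1,\quad p>q\ge0.\tag{3}
$$

These include the Mott–CDW points $U_0-2U_2$ for $\rho=1$ and $U_0+2U_2$ for $\rho=2$.

Near a resonance each site has four *low states*: a singlet $|s\rangle$ with $\bar n_j$ bosons and a triplet $|\alpha\rangle$. Let $X_\alpha=|s\rangle\langle\alpha|$, $m=\sum_\alpha X_\alpha^\dagger X_\alpha$ and $\kappa=(-1)^p$. Then $n_j-\bar n_j=\kappa(-1)^jm_j$.

On a singlet with $n$ bosons, $a_\alpha^\dagger$ and $a_\alpha$ have matrix elements $\sqrt{(n+3)/3}$ and $\sqrt{n/3}$. Up to a constant, the projection of $H(0)$ on the low states is therefore

$$
H_{\rm eff}=-g\sum_{j,\alpha}(X_{j\alpha}X_{j+1,\alpha}+\text{h.c.})-h\sum_jm_j.\tag{4}
$$

Here $h=\kappa(\lambda-\lambda_c)/2$, and $3g/t$ equals $\sqrt{(p+3)(q+1)}$ for even $p$ and $\sqrt{(p+1)(q+3)}$ for odd $p$. The conserved charge $Q=\sum_j(-1)^jm_j$ vanishes when $N=\rho L$. A two-color fermionic version of (4) describes the ionic Hubbard chain [9].

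For comparison, consider spinless bosons at $\rho=1$ and $\lambda=U_0$. As $t\to0$ they become half-filled hard-core bosons with hopping $\sqrt2\,t$ and energy $-2\sqrt2\,t\cos(\theta/L)/\sin(\pi/L)$ for $|\theta|\le\pi$. Their superfluid fraction tends to $\sqrt2/[L\sin(\pi/L)]>\sqrt2/\pi$.

## III. Analytical results

**Theorem.** *Fix an integer $\rho\ge1$ and $0<U_2<U_0/2$. For every $\varepsilon>0$ there are $t_0>0$ and $L_0$ such that $f_s<\varepsilon$ for all $t<t_0$, all even $L\ge L_0$ and all $\lambda\ge0$.*

In particular, the thermodynamic limit may be taken before $t\to0$.

It suffices to take any sequence $(t,L,\lambda)$ with $t\to0$ and $L\to\infty$, and to show that $f_s\to0$ along a subsequence. Constants $C$ do not depend on the position in the sequence.

### A. Variational bound

The *label* of a site consists of $n_j$ and the parities of its three color occupations. On-site terms conserve labels. Bond $b$ joins sites $b$ and $b+1$, and $T_b=\sum_\alpha(a^\dagger_{b+1,\alpha}a_{b\alpha}+\text{h.c.})$.

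For any real function $\Gamma$ of the labels, take the trial state $e^{-i\theta\Gamma/L}\Omega$, as in Leggett's method [14]. Using $1-\cos x\le x^2/2$ gives

$$
f_s\le\frac1{2\rho L}\sum_b\sum_{s,s'}T_b(s',s)\,\Omega(s')\Omega(s)\,[d+\Gamma(s')-\Gamma(s)]^2.\tag{5}
$$

Here $s,s'$ are Fock configurations, and $d=\pm1$ for a hop to the right or left.

The hopping energy is at most $2tN$ in modulus. Comparison with a state having all bosons on A gives $\langle n_j^2\rangle\le C$. Hence $\|T_b\Omega\|\le\|(n_b+n_{b+1})\Omega\|\le C$. For any set $\mathcal B$ of configurations, the Cauchy–Schwarz inequality gives

$$
\sum_{s\in\mathcal B}\sum_{s'}T_b(s',s)\,\Omega(s')\Omega(s)\le C\,\mathrm{Prob}(\mathcal B)^{1/2},\tag{6}
$$

where probabilities refer to $\Omega^2$.

Let $w$ be the smaller of $U_0-2U_2$ and the distance from $\lambda$ to the resonances. The atomic density plateau has width at least $w$. Comparison with an atomic ground state shows that a site deviates from its atomic occupation with probability at most $Ct/w$. Every hop begins or ends with such a deviation. If $w/t\to\infty$, Eqs. (5) and (6) with $\Gamma=0$ therefore give $f_s\to0$.

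We may thus assume that $(\lambda-\lambda_c)/t$ converges for one resonance. The same comparison shows that a site is outside its low states with probability $O(t)$. We call the labels of low states *good*.

Along a subsequence, $\Omega$ converges locally to a state $\omega$ of the infinite four-state chain. This state is invariant under spin rotations and under translation by two sites.

### B. Absence of charge separation

We first exclude that $\omega$ is a mixture of positively and negatively doped states. In this subsection $g=1$, and $h$ has its limiting value.

**Lemma 1.** *Let $E_\ell$ be the lowest energy of (4) on a ring of even length $\ell\ge4$, over all $Q$. For $|\mu|\le1$,*

$$
H_{\rm eff}+\mu Q\ge E_\ell-C\ell|\mu|^{6/5}.
$$

The proof adapts reflection positivity [15,16]. The usual Gaussian domination is unavailable because (4) has no density–density coupling.

*Proof.* Let $\mathcal E(u)$ be the lowest energy of $H_{\rm eff}+\sum_bu_b(m_b-m_{b+1})$, with $|u_b|\le1$. Cut the ring at two opposite bonds and identify the halves by reflection. The Hamiltonian becomes

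$$
H_1\otimes1+1\otimes H_2-K+V,\qquad K=\sum_kA_k\otimes A_k .
$$

The $A_k$ are the real matrices $X_\alpha,X_\alpha^\dagger$ at the two ends of a half. The operator $V$ contains the two field terms on the cuts. Let $\bar u$ be the sum of the moduli of those two fields.

Let $u^{(i)}$ be the field obtained by doubling half $i$ by reflection, with zeros on the cuts. We claim that

$$
\Delta:=2\mathcal E(u)-\mathcal E(u^{(1)})-\mathcal E(u^{(2)})\ge-C\bar u^{6/5}.\tag{7}
$$

Shift $H_1$ and $H_2$ so that their lowest eigenvalues vanish. This leaves $\Delta$ unchanged and makes all three energies bounded.

Write a real normalized ground state as a matrix $\Psi=O_1DO_2^T$, with $O_i$ orthogonal and $D\ge0$ diagonal. Put $\tilde H_i=O_i^TH_iO_i$, $A_{ki}=O_i^TA_kO_i$ and $Y_k=A_{k1}-A_{k2}$. Norms of these matrices are Hilbert–Schmidt norms. The operator

$$
\mathcal M_iZ=\tilde H_iZ+Z\tilde H_i-\sum_kA_{ki}ZA_{ki}^T-\mathcal E(u^{(i)})Z
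$$

is a doubled Hamiltonian minus its lowest energy, so it is nonnegative.

Adding the eigenvalue equation for $\Psi$ to its transpose gives

$$
\mathcal M_1D+\mathcal M_2D+\sum_kY_kDY_k^T=\Delta D-\mathcal V-\mathcal V^T.\tag{8}
$$

Here $\mathcal V$ represents $V\Psi$, so $\|\mathcal V\|\le\bar u$.

Let $z$ be the larger of the two values of $|\langle m_b-m_{b+1}\rangle|$ on the cuts, and put $\eta_i=\langle D,\mathcal M_iD\rangle\ge0$. Taking the inner product of (8) with $D$ gives

$$
\eta_1+\eta_2\le\Delta+2\bar uz .
$$

We may assume $\Delta<0$. Then $|\Delta|$ and both $\eta_i$ are at most $2\bar uz$.

Next we show that $\|\mathcal M_i^2D\|\le C$. With $H^0=H_1\otimes1+1\otimes H_2$, we have $H^0\Psi=(\mathcal E(u)+K-V)\Psi$. By locality, both $K-V$ and its commutator with $H^0$ are bounded. Thus $\|(H^0)^2\Psi\|\le C$, and so $\|\tilde H_i^2D\|\le C$.

The Cauchy–Schwarz inequality gives $\|\tilde H_iD\tilde H_i\|\le\|\tilde H_i^2D\|$. Expanding $\mathcal M_i^2$, and using the same commutator bound for the doubled system, proves the assertion. Hölder's inequality for the spectral measure of $\mathcal M_i$ now gives $\|\mathcal M_iD\|\le C\eta_i^{1/3}$.

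For any real $Y$, with $d_a$ the entries of $D$,

$$
\|YDY^T\|^2=\sum_{a,c}d_ad_c(Y^TY)_{ac}^2\ge\Big[\sum_ad_a^2(Y^TY)_{aa}\Big]^2=\|YD\|^4 .
$$

Since $m=\sum_\alpha X_\alpha^\dagger X_\alpha$, we also have $z\le2\sum_k\|Y_kD\|$. Each $Y_kDY_k^T$ is positive semidefinite, so (8) yields

$$
z^2\le C\Big\|\sum_kY_kDY_k^T\Big\|\le C\big[(\bar uz)^{1/3}+\bar u\big].
$$

Therefore $z\le C\bar u^{1/5}$, which proves (7).

For large $C'$, the function $\mathcal G(u)=\mathcal E(u)+C'\sum_b|u_b|^{6/5}$ consequently satisfies $2\mathcal G(u)\ge\mathcal G(u^{(1)})+\mathcal G(u^{(2)})$. Choose a minimizer with the largest number of zeros. Cutting at a nonzero entry would give a minimizer with more zeros, so $u=0$ minimizes $\mathcal G$. Taking $u_b=(-1)^b\mu/2$ proves the lemma. ∎

To apply it, take a ground state of the $\ell$-site ring with definite $Q$ and open the ring into a block. Tile the long ring with this block and its mirror image, filling any remainder with singlets. This trial state has $Q=0$.

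Excitations out of the low states have nonnegative on-site energy at $\lambda_c$. The bound $\|T_b\Omega\|\le C$ lets the hopping expectation pass to the limit. Hence $\omega$ has effective energy per site at most $(E_\ell+C)/\ell$.

Lemma 1, applied with both signs of $\mu$ to a block of charge $Q_\ell$, then gives

$$
\mu\,\omega(|Q_\ell|)\le C+C\ell\mu^{6/5}\qquad(0<\mu\le1).
$$

Choosing $\mu=\ell^{-5/6}$ gives $\omega(|Q_\ell|)\le C\ell^{5/6}$.

Define the integer *height* $\phi$ on bonds by $\phi_b-\phi_{b-1}=n_b-\bar n_b$. By the ergodic theorem,

$$
\phi_b/b\to0\quad\text{as }b\to\pm\infty,\ \text{almost surely}.\tag{9}
$$

### C. Space-time lines

Expand $e^{-\beta H(0)}$ in the hopping and let $\beta\to\infty$. This defines a stationary probability measure on histories of the labels. Measure imaginary time in units of $1/t$.

The rate of hops on a bond is $\langle T_b\rangle\le C$. The joint rate of two hops is at most $\|T_b\Omega\|\|T_{b'}\Omega\|\le C$. By (6), hops involving a label that is not good have rate $O(t^{1/2})$.

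Along a subsequence, the histories therefore converge locally to a stationary measure $\mathbb P$. Its labels are good, and its hops are locally finite and occur at distinct times. On the *slice* at time zero, the labels have the distribution given by $\omega$.

Each hop creates or annihilates two adjacent triplets of equal color. Draw the triplets as vertical segments and the hops as horizontal ones. They form disjoint simple *lines* of constant color, each closed or infinite in both directions.

A hop across bond $b$ changes $\phi_b$ by $-d$. Thus $\phi$ extends to the plane, and the lines are its level lines. We call the history with colors erased its *shape*.

**Lemma 2.** *The measure $\mathbb P$ has the following properties.*

1. *Given the shape, the closed lines have independent uniform colors, independent of the colors of the infinite lines.*
2. *Given the shape, any finite set of triplets on the slice has color 1 with positive probability.*
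3. *Suppose that, with positive probability, a given rectangle contains no hops, and inserting there a given sequence of allowed hops that restores the labels produces an event $\mathcal A$ for all insertion times. Then $\mathbb P(\mathcal A)>0$.*

*Proof.* Measure the on-site energy at $\lambda_c$ from that of the low states. In a good label sector, the on-site propagator over a fixed rescaled time converges to the projector on the low state. The detuning only adds a bounded factor that depends on the occupation.

The low state has strictly positive Fock components in its sector, and all weights are nonnegative. Replacing finitely many propagators by their limits thus changes a weight by a factor $1+o(1)$. After this replacement on both sides of a hop, the hop contributes $g/t$, whatever its color.

Recoloring a closed line therefore changes the weight by a factor tending to one. An insertion at separated times changes it by a factor bounded below. These relations between measures pass to the local limit and give (1) and (3).

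For (2), use first quantization and the loop expansion [17]. The only spin-dependent term in (1) is $-U_2\sum_{\alpha,\beta}|\alpha\alpha\rangle\langle\beta\beta|$, acting on each pair of bosons on the same site. Expanding in it joins the world lines into loops with positive weights and independent uniform colors.

A good site holds at most $2\rho$ bosons. Given the occupation history, all bosons on $k$ good sites therefore have color 1 with probability at least $3^{-2\rho k}$. This bound also passes to the limit. ∎

**Lemma 3.** *Almost surely, every line that meets the slice is closed.*

*Proof.* **Step 1.** We show that only finitely many infinite lines of each level meet the slice, following Burton and Keane [18].

The lines of one level separate $\mathcal S=\{\phi>k\}$ from its complement, and the adjacency graph of the resulting components is a tree. If the claim fails, one of these two sets has infinitely many unbounded components meeting the slice. Suppose it is $\mathcal S$, and choose a segment of the slice that meets three of them.

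Each site has a lower and a higher resonant occupation. By (9), each occurs with density $1/2$ in both directions. Take a long interval $J$ around the segment, and move all its excess bosons to its left end by successive hops. This raises $\phi$ to a profile with a single maximum, which exceeds $k$ on the segment if $J$ is long enough. Then reverse the hops.

These hops are allowed when all triplets in $J$ have color 1. By Lemma 2(2,3), they can be inserted with positive probability into a thin rectangle $\Lambda$ around $J$.

After the insertion, $\mathcal S\cap\Lambda$ is connected, because each of its points is joined vertically to a single interval at the middle time. Removing it splits its component into at least three unbounded pieces. Call a rectangle with this property an *encounter*. For the complement of $\mathcal S$, move the bosons to the right instead.

By stationarity, the expected number of disjoint encounters in a large square is proportional to its area. For each level set, the Burton–Keane counting lemma bounds the number of encounters by the number of arcs of that set on the boundary of the square. Summed over levels, this is at most twice the number of line crossings of the boundary. Its expectation is at most a constant times the perimeter, a contradiction.

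**Step 2.** No triplet on the slice is the first or last of its level. Otherwise such triplets would have positive density and distinct levels, contradicting (9).

Moving to the next triplet of the same level is therefore a bijection that commutes with translations. It preserves the distribution seen from a typical triplet $j_0$. Denote the successive triplets by $j_1,j_2,\dots$.

By the ergodic theorem, the fraction of $j_1,\dots,j_n$ on infinite lines converges to some $\sigma$. Moreover, $\sigma>0$ almost surely when $j_0$ is on an infinite line. Suppose that this has positive probability.

The probability that $j_i$ and $j_{i'}$ share a closed line tends to zero as $|i-i'|\to\infty$. By Lemma 2(1) and Chebyshev's inequality, closed lines contribute $(1-\sigma)/3$ to each color frequency.

By Step 1 and Lemma 2(2), all the infinite lines of this level that meet the slice have color 1 with positive conditional probability. The limiting color frequencies $\nu_\alpha$ thus satisfy

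$$
\mathbb P(\nu_1>\nu_2=\nu_3)>0.\tag{10}
$$

The sites $j_i$ are determined by the occupations, which are rotation invariant. In the state $\omega$, consider

$$
M^{(n)}_{\alpha\beta}=\frac1{2n}\sum_{i=1}^n\big(|\alpha\rangle\langle\beta|+|\beta\rangle\langle\alpha|\big)_{j_i}.
$$

These bounded operators commute up to $O(1/n)$. Along a subsequence, their joint moments converge to those of a random real symmetric matrix $M$. Its law is rotation invariant, and its diagonal is distributed as $(\nu_1,\nu_2,\nu_3)$.

For a fixed $M$ that is not a multiple of the identity, $(OMO^T)_{22}-(OMO^T)_{33}$ is a nonzero analytic function of $O\in SO(3)$. It vanishes only on a set of Haar measure zero. This contradicts (10). ∎

The link between continuous symmetry and the statistics of long loops used in Step 2 is familiar in three dimensions [19].

### D. The trial state

Let $x_1,x_2,x_3$ generate the free group, whose Cayley graph is a tree of degree six. Related trees appear in pair-flip chains [20].

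Assign to site $j$ the letter $y_j=x_\alpha^{\,n_j-\bar n_j}$ if its label is that of a low triplet of color $\alpha$. Otherwise set $y_j=1$. Define *tree heights* by $v_b=v_{b-1}y_b$. Locally they are determined up to left multiplication.

When the labels are good, the sum of the exponents in $v_b$, written $\phi(v_b)$, is the height $\phi_b$. A hop between good labels on bond $b$ moves $v_b$ across one edge and leaves all other tree heights unchanged. In the configuration containing the two triplets, this edge is $e_b=(v_{b-1},v_b)$.

Take a block $I$ of $r\ge40$ consecutive bonds and a root $v$ of the tree. For each edge $e$, oriented away from $v$, let $o_e=\pm1$ be the increment of $\phi$. Let $w_e$ be the fraction of the heights $v_b$, $b\in I$, that lie beyond $e$.

Let $\chi$ equal $0$ on $[0,2/5]$, equal $1$ on $[3/5,1]$, and be linear between. Define

$$
\bar\phi_I=\phi(v)+\sum_eo_ew_e,\qquad \Phi_I=\phi(v)+\sum_eo_e\chi(w_e).\tag{11}
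$$

The first quantity is the mean of $\phi(v_b)$ over the block. The second is the height of a smoothed median on the tree. It is independent of the root because $\chi(1-w)=1-\chi(w)$. Our choice is motivated by the tendency of means on trees to stick at branch points [21].

The difference $\bar\phi_I-\Phi_I$ depends only on the letters inside the block and is at most $r$ in modulus. In (5), choose

$$
\Gamma=\sum_I(\bar\phi_I-\Phi_I),
$$

summing over all translates of the block.

Consider a hop on bond $b$ with all labels within distance $r+1$ good, before and after. It changes $\bar\phi_I$ by $-d/r$ in each of the $r$ blocks containing $b$. These changes cancel the term $d$ in (5), leaving

$$
d+\Gamma(s')-\Gamma(s)=-\sum_{I\ni b}[\Phi_I(s')-\Phi_I(s)].\tag{12}
$$

Call an edge *balanced* for $I$ if each of its sides contains at least $3r/8$ of the heights in $I$. The hop changes only $w_{e_b}$, and by $1/r$. Each term in (12) is therefore at most $5/r$ in modulus, and vanishes unless $e_b$ is balanced. The square of (12) is at most $25$ times the fraction of the blocks $I\ni b$ for which $e_b$ is balanced.

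For all remaining hops, the bracket in (5) is bounded by a constant depending on $r$. Their contribution vanishes as $t\to0$, by (6). Applying (6) also to the balanced events gives

$$
\limsup f_s\le C\max_{b=0,1}\ \max_{I\ni b}\ \mathbb P(y_b\ne1,\ e_b\text{ balanced for }I)^{1/2},\tag{13}
$$

with $C$ independent of $r$.

**Lemma 4.** *The probability in (13) tends to zero as $r\to\infty$, uniformly in $I\ni b$.*

*Proof.* By Lemma 3, only closed lines meet the slice. Entering such a line multiplies the tree height on the right by $x_\alpha^{\pm1}$, where $\alpha$ is its color and the sign is fixed by the shape. Leaving it undoes the multiplication.

Thus $v_b^{-1}v_{b'}$ contains one letter for each line separating $b$ from $b'$. Given the shape, their colors are independent and uniform by Lemma 2(1). There are two cases.

*Infinitely many lines enclose $b$.* Crossing them outward produces a random walk on the tree starting at $v_b$. At each step, at most one of the three colors leads back toward $v_b$. The walk therefore has outward drift at least $1/3$, and eventually stays on one side of $e_b$.

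To reach $v_{b'}$, follow its first $k$ steps, where $k$ counts the lines enclosing $b$ but not $b'$. Then take the independent steps for the lines enclosing $b'$ but not $b$. The same drift bound applies to these steps, so the probability of visiting $v_b$ after step $k$ is exponentially small in $k$.

Since $k\to\infty$ as $|b'-b|\to\infty$, the height $v_{b'}$ lies on the eventual side of $e_b$ with probability tending to one. The expected fraction of $I$ on the other side tends to zero. Markov's inequality settles this case.

*Finitely many lines enclose $b$.* The same is then true of every bond. There is a common vertex $v_*$ such that each $v_{b'}$ equals $v_*$ times the letters of the lines enclosing $b'$, from the outermost inward.

Removing $v_*$ leaves six branches, three of each sign. By color symmetry, $v_{b'}$ lies in any given branch with conditional probability at most $1/3$. These events are independent for bonds with no common enclosing line. In the present case, the probability of a common enclosing line tends to zero with the distance between the bonds.

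Because $1/3<3/8$, Chebyshev's inequality shows that every branch holds fewer than $3r/8$ heights, with probability tending to one. One side of every edge lies within a branch, so no edge is then balanced. ∎

Letting $r\to\infty$ in (13) proves the theorem. ∎

## IV. Conclusions

At every integer density, the superfluid fraction of antiferromagnetic spin-1 bosons in the AB chain tends to zero with the hopping, uniformly in the energy shift. This covers the Mott–CDW transitions studied in Ref. [7] and all higher CDW–CDW resonances at integer density. Taking $t\to0$ at fixed $L$ also shows that the resonant Hamiltonian (4) at $Q=0$ has zero ground-state stiffness in the thermodynamic limit, for every detuning.

The antiferromagnetic interaction thus does more than displace the spinless transitions. It removes the stiffness of order $t$ that spinless bosons have at resonance. Since (2) measures the response of the total charge, the bound applies to superfluids of singlet pairs as well as of single atoms.

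The proof uses compactness and gives no rate of convergence. It does not prove a charge gap, exclude a very small superfluid fraction at fixed $t>0$, or decide the phase diagram at $U_0=10t$. The narrow intermediate region reported there could be tested directly by computing (2). By analogy with the ionic Hubbard chain [8,9], we expect a direct transition between a singlet insulator and a dimerized insulator at strong coupling, but this remains a conjecture.
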